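# A Coupling-Independent Adiabatic Exchange Gate in a Single Donor Atom Transistor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We turn the adiabatic sweep across the charge transition of a donor and a quantum dot into a two-qubit gate whose angle does not depend on their tunnel coupling. The sweep writes both qubits into the hyperfine levels of the donor, which set the conditional phase. The levels whose energy grows with the coupling stay empty. For couplings spread over an arbitrary ratio $R$, we prove that one waveform reaches an error $\eta$ in a time $O(\ln(1/\eta)\ln(R/\eta))$. At fixed small error it tolerates relative coupling noise of order $1/\ln R$, while no protocol acting on the two electrons alone tolerates more than order $1/R$. For an Arsenic donor at 14 mT, the bound guarantees a coherent fidelity above 99.9% over four decades of exchange coupling.

## I. Introduction

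We construct an entangling gate between a single donor and a nearby quantum dot which works with the same voltage waveforms over an arbitrarily wide range of tunnel couplings.

Prati *et al.* [1] observed the honeycomb pattern of an As donor and a quantum dot in a Silicon transistor. They pointed out that an adiabatic sweep across it switches the exchange coupling $J$ from a negligible to a maximum value. Coherent donor–dot dynamics was demonstrated later [2]. The value of $J$, however, changes by orders of magnitude with the position of the donor [3], and three main remedies are known:

- Composite pulses correct a limited spread of $J$ [4].
- Conditional rotations are predicted to reach 99.9% fidelity over about 1.5 decades of $J$, once $J$ has been measured [5].
- The adiabatic donor–dot SWAP of Pica *et al.* [6], the closest earlier work, reaches a simulated transfer fidelity of 99.9% over two decades without individual tuning. It needs a Bi donor and a swept magnetic field.

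In both Refs. [5] and [6] the working window closes at strong coupling.

We show that the upper limit on the coupling can be removed. A suitable encoding keeps every computational state on a branch trapped between two hyperfine levels, however strong the tunneling is. We solve the dynamics of the sweep exactly and bound the error of the complete gate, including leakage and phases. The magnetic field is static, and any donor with a nuclear spin can be used. Both the duration and the sensitivity to noise grow logarithmically with the range of couplings. We also prove that, without the nuclear spin, the sensitivity to noise grows at least linearly for every pulse sequence.

Several ingredients are borrowed. Adiabatic transfer between electron pairs and nuclei appears in Refs. [7,8], and storing both qubits in the donor appears in Ref. [6]. The cancellation of transit phases by echoes around a stable hyperfine working point is due to Witzel *et al.* [9]. Insensitivity to a strong interaction is the principle of the Rydberg blockade [10], which has also been proposed for orbitally excited donors [11].

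## II. Theoretical characterization

### A. Device model and qubit encoding

We set $\hbar=1$ and consider the (1,1) and (2,0) occupations of the donor and the dot. The same model describes the (3,1)–(4,0) transition of Ref. [1] if two of the donor electrons remain paired. The Hamiltonian is

$$
H=K+\epsilon\,|D\rangle\langle D|+t_cX,\qquad X=|D\rangle\langle S|+|S\rangle\langle D|,\qquad K=b_qs_z+bS_z+A\,\mathbf S\cdot\mathbf I .\tag{1}
$$

Here $\mathbf s$, $\mathbf S$ and $\mathbf I$ are the spins of the dot electron, the donor electron and the nucleus. The operator $K$ acts on the (1,1) states, $|S\rangle$ is the (1,1) singlet, and $|D\rangle$ is the (2,0) singlet. The Zeeman energies $b_q,b$ and the hyperfine constant $A$ are positive.

The total spin projection $M$ is conserved. We have used this to remove the nuclear Zeeman term by a rotating frame, which shifts $b$ and $b_q$ equally. Two gates control the detuning $\epsilon$ and the tunnel coupling $t_c$, and we assume that $t_c$ can be switched off. Away from the transition $J\simeq t_c^2/\epsilon$, so a ratio $R$ in $t_c$ is a ratio $R^2$ in $J$.

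Let $F=I+\tfrac12$ and $r_n=\sqrt{(AF-b)^2+2nAb}$. We need five eigenstates of the donor: $|0\rangle$ with projection $-F$, $|1\rangle$ and $|a\rangle$ with projection $1-F$, and $|2\rangle$ and $|a'\rangle$ with projection $2-F$. Their Breit–Rabi energies are

$$
e_0=-\frac A4+\frac{AF-b}{2},\qquad e_{1,a}=-\frac A4\pm\frac{r_1}2,\qquad e_{2,a'}=-\frac A4\pm\frac{r_2}2 .
$$

For $I=\tfrac12$ the state $|a'\rangle$ is absent.

We choose the field so that the dot resonance lies between two spin resonance lines of the donor:

$$
\nu_1<b_q<\nu_2,\qquad \nu_1=e_1-e_0,\qquad \nu_2=e_2-e_a .\tag{2}
$$

For $b_q=b$ this reduces to $r_1+r_2>2b$. It holds at low field for every donor, at every field for P, and for $b<15A/4$ for As. The separation of the two lines is

$$
\zeta=\nu_2-\nu_1=e_0+e_2-e_1-e_a=\tfrac12\,(AF-b+r_2).\tag{3}
$$

For P, $\zeta=A$ at every field.

The qubits are the dot spin and the donor pair $\{|0\rangle,|1\rangle\}$. We assume ideal single-qubit $\pi$ pulses while $t_c=0$. The target is $U_*=\exp(-i\pi Z_qZ_d/4)$, where $Z_q$ and $Z_d$ are the Pauli operators of the two qubits. It is a controlled-Z gate up to fixed single-qubit rotations.

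The error of an evolution $U$ is

$$
\eta=\min_\alpha\|U-e^{i\alpha}U_*\|,
$$

with the operator norm taken over inputs in the four-dimensional qubit space. It includes leakage, and every input state has fidelity at least $1-\eta^2$.

### B. Spectrum dependence on the detuning and the tunnel coupling

The state $|{\downarrow}0\rangle$ is alone in its sector of $M$ and never tunnels. The other three computational states lie in two sectors, each containing one (2,0) state. In order of increasing energy, the (1,1) states of these sectors are

$$
M=-I:\quad |{\downarrow}a\rangle,\ |{\downarrow}1\rangle,\ |{\uparrow}0\rangle;
\qquad\qquad
M=1-I:\quad |{\downarrow}a'\rangle,\ |{\uparrow}a\rangle,\ |{\downarrow}2\rangle,\ |{\uparrow}1\rangle .
$$

The order follows from Eq. (2), from $r_2>r_1$, and from $e_2-e_1\le\nu_1$. The last inequality holds because $r_n$ is concave in $n$ and $r_0\ge AF-b$. The essential feature is that *no computational state is the lowest of either sector*.

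Fix one sector. Denote its (1,1) states by $|j\rangle$ and their energies by $\omega_1<\dots<\omega_N$, with $N\le4$. Let $v_j$ be their overlaps with the singlet, so that $\sum_jv_j^2=1$. The $v_j$ are real. None vanishes, because each state has exactly one nonzero component with antiparallel electrons.

For $t_c>0$ the eigenvalues of $H$ solve

$$
m(E)=\frac{E-\epsilon}{t_c^2},\qquad m(E)=\sum_j\frac{v_j^2}{E-\omega_j}.\tag{4}
$$

The left side decreases between its poles and the right side increases. Hence

$$
E_0<\omega_1<E_1<\dots<\omega_N<E_N .\tag{5}
$$

Only $E_0$ and $E_N$ diverge when $t_c$ grows.

Suppose that $t_c$ is switched on with $\epsilon$ above all the $\omega_j$, and switched off with $\epsilon$ below all of them. For $j\ge2$ the branch $E_{j-1}$ then connects $|j\rangle$ to $|j-1\rangle$, as in the Demkov–Osherov model [12]. Up to phases, an adiabatic sweep gives

$$
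|{\downarrow}0\rangle\to|{\downarrow}0\rangle,\qquad
|{\uparrow}0\rangle\to|{\downarrow}1\rangle,\qquad
|{\downarrow}1\rangle\to|{\downarrow}a\rangle,\qquad
|{\uparrow}1\rangle\to|{\downarrow}2\rangle .\tag{6}
$$

Both qubits end up in the donor. For P at high field, Eq. (6) is the cyclic permutation of spin states dot → donor electron → nucleus → dot.

We now introduce the disorder. At the middle of the sweep a device has $t_c=\lambda$ and $\epsilon=\delta$, and we know only that

$$
\lambda_0\le\lambda\le R\lambda_0,\qquad|\delta|\le\delta_0 .\tag{7}
$$

From here on, $E_l$ and $|E_l\rangle$ refer to this middle point.

Let $G>0$ be a lower bound on all the distances $|E_l-\omega_j|$, for both sectors and all devices. *It can be chosen independently of $R$.* To see this, let $\Delta$ be the smallest spacing of the $\omega_j$ within a sector, and put $p=\min v_j^2$ and $\Omega=\max|\omega_j|$. If $x=|E_l-\omega_j|\le\Delta/2$, Eq. (4) gives

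$$
\frac px\le\frac2\Delta+\frac{2\Omega+\delta_0}{\lambda_0^2}.
$$

Therefore one admissible value is

$$
G=p\left[\frac2\Delta+\frac{2\Omega+\delta_0}{\lambda_0^2}\right]^{-1}.\tag{8}
$$

### C. Exact characterization of a ramp

Choose $W\ge\delta_0+\Omega+G$. A rising ramp of type $\pm$ is

$$
t_c=\lambda\sqrt f,\qquad \epsilon=\delta\pm W(1-f),\qquad f(t)=\frac1{1+e^{-t/\tau}} .\tag{9}
$$

A falling ramp is its time reverse. The waveform is common to all devices, which differ through $\lambda$ and $\delta$. In this subsection $t$ runs over the whole real axis, and $\epsilon_0=\delta\pm W$ is the initial detuning.

*Transition probabilities.* The ramp is a multilevel relative of the Demkov–Kunike models [13], and the classical Mellin–Barnes method [14] solves it. Let $c_n$ and $d$ be the amplitudes of $|n\rangle$ and $|D\rangle$, and put $y=t_cd$. Since $\dot t_c/t_c=(1-f)/2\tau$, the Schrödinger equation becomes

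$$
i\dot c_n=\omega_nc_n+v_ny,\qquad
\Big(i\partial_t-\epsilon_0-\frac i{2\tau}\Big)y+e^{t/\tau}\Big[(i\partial_t-\delta)y-\lambda^2\sum_nv_nc_n\Big]=0 .\tag{10}
$$

Define

$$
q(E)=\prod_n(E-\omega_n),\qquad
\chi(E)=q(E)\,[E-\delta-\lambda^2m(E)]=\prod_l(E-E_l),
$$

and $Q(E)=(E-\epsilon_0-i/2\tau)\,q(E)$. For a given initial state $|j\rangle$, set

$$
y=\int_Cq\,h\,e^{-iEt}\,dE,\qquad c_n=v_n\int_C\frac{q\,h}{E-\omega_n}\,e^{-iEt}\,dE,
$$

$$
h(E)=\frac{\Gamma\big(i\tau(E-\omega_j)\big)\prod_{l=0}^N\Gamma\big(i\tau(E_l-E)\big)}
{\Gamma\big(\tfrac12+i\tau(\epsilon_0-E)\big)\prod_{n\ne j}\Gamma\big(1+i\tau(\omega_n-E)\big)} .
$$

The contour $C$ follows the real axis, passing below $\omega_j$ and above every $E_l$. By Stirling's formula, $h$ decays in horizontal strips as $e^{-\pi\tau|\mathrm{Re}E|}$ times a power. We may therefore differentiate under the integrals and shift the contour.

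The first of Eqs. (10) holds identically. The relation $\Gamma(z+1)=z\Gamma(z)$ gives

$$
(hQ)(E+i/\tau)=-(h\chi)(E).
$$

The left side of the second equation is thus the difference of the integrals of $hQe^{-iEt}$ along $C$ and along $C+i/\tau$. It vanishes because $hQ$ has no pole between these contours.

For $t\to-\infty$ we raise the contour to $\mathrm{Im}E=3/(4\tau)$. Only $c_j$ picks up a residue, and $d=y/t_c=O(e^{t/4\tau})$. The solution therefore starts in $|j\rangle$. Omitting a common factor $4\pi^2$, its squared norm is

$$
v_j^2\,q'(\omega_j)^2\,|\mathrm{Res}_{\omega_j}h|^2=-\lambda^{-2}\chi(\omega_j)\,q'(\omega_j)\,|\mathrm{Res}_{\omega_j}h|^2 .
$$

For $t\to+\infty$ we lower the contour past the $E_l$. The pole at $E_k$ gives the eigenvector $|E_k\rangle$, with squared norm

$$
q(E_k)^2\,[\lambda^{-2}-m'(E_k)]\,|\mathrm{Res}_{E_k}h|^2=\lambda^{-2}q(E_k)\,\chi'(E_k)\,|\mathrm{Res}_{E_k}h|^2 .
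$$

We take the ratio and use $|\Gamma(1+ix)|^2=x^2|\Gamma(ix)|^2=\pi x/\sinh\pi x$ and $|\Gamma(\frac12+ix)|^2=\pi/\cosh\pi x$. The rational factors cancel. With the notation $\mathrm{sh}\,x=\sinh\pi\tau x$ and $\mathrm{ch}\,x=\cosh\pi\tau x$, the probability of $|j\rangle\to|E_k\rangle$ is

$$
P_{kj}=\frac{\mathrm{ch}(E_k-\epsilon_0)}{\mathrm{ch}(\omega_j-\epsilon_0)}
\prod_{n\ne j}\frac{\mathrm{sh}(E_k-\omega_n)}{\mathrm{sh}(\omega_j-\omega_n)}
\prod_{l\ne k}\frac{\mathrm{sh}(\omega_j-E_l)}{\mathrm{sh}(E_k-E_l)} .\tag{11}
$$

*Adiabaticity.* The desired branch is $k=j-1$ for type $+$ and $k=j$ for type $-$. In both cases the sets $\{\epsilon_0\}\cup\{\omega_n:n\ne j\}$ and $\{E_l:l\ne k\}$ each have $k$ points below the interval joining $\omega_j$ to $E_k$, and $N-k$ points above it.

Write each hyperbolic function in Eq. (11), in modulus, as $\frac12e^{\pi\tau|x|}(1\pm e^{-2\pi\tau|x|})$. By this counting, the growing exponentials cancel exactly. Discarding the factors that increase $P_{kj}$, and putting $z=e^{-2\pi\tau G}$, we obtain

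$$
P_{kj}\ge\frac{(1-z)^{2N-1}}{1+z}\ge1-8e^{-2\pi\tau G}.\tag{12}
$$

*Tunneling energy.* Let $\phi(t)$ be the normalized solution that ends in $|E_k\rangle$, with $1\le k\le N-1$. Although $\|t_cX\|$ reaches $\lambda$, this solution obeys

$$
\|t_cX\phi(t)\|\le5W\qquad\text{for all }t\text{ and all }\lambda .\tag{13}
$$

Indeed, Eq. (9) gives $\dot H=\kappa\,(H-H_1)$, where

$$
\kappa=\frac{1-f}{2\tau}>0,\qquad H_1=K+[\delta\pm W(1+f)]\,|D\rangle\langle D| .
$$

Within the sector $\|H_1\|\le3W$. The vector $u=H\phi$ therefore satisfies

$$
\frac{d}{dt}\|u\|^2=2\,\mathrm{Re}\langle u|\dot H\phi\rangle\ge2\kappa\|u\|\,(\|u\|-3W).
$$

If $\|u\|$ ever exceeded $3W$, it could never decrease afterwards. But it tends to $|E_k|$, which is less than $W$ by Eq. (5). Thus $\|H\phi\|\le3W$. Since $\|H-t_cX\|\le2W$, Eq. (13) follows.

### D. Adiabatic exchange control

We now truncate each rising ramp to $-2L\le t\le L$, and each falling ramp accordingly. A *round trip* has three stages:

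1. a rising ramp $+$ and a falling ramp $-$, which perform the map (6);
2. a wait of length $\theta$ at $t_c=0$;
3. a rising ramp $-$ and a falling ramp $+$, which undo the map (6).

Call its propagator $U_\theta$. With $X_q$ and $X_d$ the $\pi$ pulses on the dot and donor qubits, the gate is

$$
U=X_d\,U_0\,X_q\,U_\theta\,X_d\,U_0\,X_q\,U_\theta,\qquad\theta=\frac{\pi}{2\zeta}.\tag{14}
$$

It contains 16 ramps and lasts $T=48L+\pi/\zeta$, apart from the $\pi$ pulses. To include noise we replace $t_c$ by $t_c[1+\xi(t)]$, where $\xi$ is any measurable function with $|\xi|\le\sigma$.

**Theorem 1.** *Under condition (2), for every device in the range (7) and every such $\xi$, the gate (14) has error*

$$
\eta\le23\left[\,4e^{-\pi\tau G}+\tau\Big(\tfrac52R\lambda_0+W\Big)e^{-L/\tau}+15\,\sigma WL\right].\tag{15}
$$

*Proof.* Call the bracket $\rho$. Consider a rising ramp and one of the three occupied states that tunnel. Let $\psi$ and $\phi$ be the normalized noiseless solutions of the infinite ramp which start in $|j\rangle$ and end in the desired $|E_k\rangle$, respectively. The encoding ensures $1\le k\le N-1$.

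We use Duhamel's inequality: a perturbation $\delta H$ changes a solution $\varphi$ by at most $\int\|\delta H\,\varphi\|\,dt$. Up to phases that do not depend on $\xi$, four estimates hold.

- The state $|j\rangle$ is within $2\tau\lambda e^{-L/\tau}$ of $\psi(-2L)$, because $\sqrt f\le e^{t/2\tau}$.
- The solution $\psi$ is within $\sqrt{2(1-P_{kj})}\le4e^{-\pi\tau G}$ of $\phi$ at all times, by Eq. (12).
- The noisy ramp takes $\phi(-2L)$ to within $5W\sigma\cdot3L$ of $\phi(L)$, by Eq. (13).
- The state $\phi(L)$ is within $\tau(\lambda/2+W)e^{-L/\tau}$ of $|E_k\rangle$, because $1-f\le e^{-t/\tau}$ and $1-\sqrt f\le\frac12e^{-t/\tau}$.

The ramp therefore takes $|j\rangle$ to $|E_k\rangle$, up to a phase, with error at most $\rho$. Since $H$ is real, the complex conjugate of $\phi(-t)$ gives the same result for a falling ramp.

Different sectors are orthogonal, and each holds at most two occupied states. The operator error of one ramp is thus at most $\sqrt2\rho$. The 16 ramps together contribute at most $16\sqrt2\rho<23\rho$.

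It remains to evaluate Eq. (14) with ideal ramps. A round trip then multiplies the computational state $x$ by $\exp[-i(\alpha_x+\theta\mathcal E_x)]$, where $\mathcal E_x$ is the energy of its image under Eq. (6). The phases $\alpha_x$ depend on $\lambda$ and $\delta$, but they are the same in all four trips.

The $\pi$ pulses carry every input through the four computational states, once each. The sum of the $\alpha_x$ is consequently a global phase. The two waits occur in states related by $X_qX_d$. The inputs $|{\downarrow}0\rangle$ and $|{\uparrow}1\rangle$ acquire the phase $\theta(e_0+e_2-b_q)$, and the other two acquire $\theta(e_1+e_a-b_q)$. By Eq. (3), the result is $\exp(-i\zeta\theta Z_qZ_d/2)=U_*$ up to a global phase. ∎

To reach a prescribed error $\eta$, it suffices to choose

$$
\tau=\frac1{\pi G}\ln\frac{276}{\eta},\qquad
L=\tau\ln\frac{69\,\tau\,(\frac52R\lambda_0+W)}{\eta},\qquad
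\sigma\le\frac{\eta}{1035\,WL}.\tag{16}
$$

Neither $G$ nor $W$ depends on $R$. Hence $T=O(\ln(1/\eta)\ln(R/\eta))$, and at fixed $\eta$ the tolerated noise is at least of order $1/\ln R$.

Static changes of $\lambda$ and $\delta$ within the range (7) are already covered by the first two terms of Eq. (15). Any further perturbation, such as detuning or magnetic noise, adds at most $\int\|\delta H\|\,dt$. For a perturbation of fixed size, this also grows only as $\ln R$.

### E. Noise limit of gates without the nuclear spin

We next show that pulse shaping alone cannot give this scaling. Freeze the nucleus, so that the Hilbert space consists of the four states of two electron spins and $|D\rangle$. Allow arbitrary single-spin controls of unlimited strength, an arbitrary detuning $\epsilon(t)$, and any duration. Let $t_c=\lambda\gamma(t)[1+\xi(t)]$, with an arbitrary integrable waveform $\gamma$.

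**Theorem 2.** *If such a protocol has error at most $\eta<1/1600$ for all $\lambda\in[\lambda_0,R\lambda_0]$ and all $|\xi|\le\sigma$, then*

$$
\sigma\le\frac{160\,\eta}{R}.\tag{17}
$$

*Proof.* Without tunneling, product states remain product states. The target turns a product state into a maximally entangled one, whose distance from every product state is at least $\sqrt{2-\sqrt2}>3/4$. Duhamel's inequality at $\lambda=\lambda_0$ therefore requires $\lambda_0\int|\gamma|\,dt\ge\frac12$.

Now take $\lambda=R\lambda_0$ and put $w=\min(\sigma R/2,\,1/20)$. There is a time $t_1$ at which $\sigma\lambda\int_0^{t_1}|\gamma|\,dt=w$.

Let $U(t)$ be the noiseless propagator, $\Pi$ the $5\times4$ embedding of the qubit space, and $Y(t)=U^\dagger XU\Pi$. Denote by $Y_\perp$ the part of $Y$ orthogonal to the complex multiples of $\Pi$, in the Hilbert–Schmidt norm $\|\cdot\|_2$.

The range of $U\Pi$ is four-dimensional. It therefore contains two orthonormal triplets, which $X$ annihilates. It also contains a unit vector in the span of $|S\rangle$ and $|D\rangle$, whose norm $X$ preserves. Thus, at every time,

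$$
\|Y_\perp\|_2^2=\min_c\|(X-c)U\Pi\|_2^2\ge\min_c\left[2|c|^2+(1-|c|)^2\right]=\tfrac23 .
$$

Regard the $5\times4$ complex matrices as $\mathbb R^{40}$, and let $B$ be a standard Gaussian vector in this space. The mean of $|B\cdot Y_\perp|$ is $\sqrt{2/\pi}\,\|Y_\perp\|_2$, and the mean of $\|B\|_2$ is at most $\sqrt{40}$. Since $\sqrt{30\pi}<10$, some nonzero $B$ satisfies

$$
\int_0^{t_1}|\gamma|\,|B\cdot Y_\perp|\,dt\ge\frac{\|B\|_2}{10}\int_0^{t_1}|\gamma|\,dt .
$$

Choose $\xi=\sigma\,\mathrm{sgn}(\gamma\,B\cdot Y_\perp)$ until $t_1$, and $\xi=0$ afterwards. The final noisy propagator $U_\xi$ obeys

$$
\big\|U^\dagger U_\xi\Pi-\Pi+i\Phi\big\|\le\frac{w^2}{2},\qquad
\Phi=\lambda\int\xi\gamma Y\,dt,\qquad \|\Phi_\perp\|_2\ge\frac w{10}.
$$

The operator norm of a $5\times4$ matrix is at least half its Hilbert–Schmidt norm. For every global phase, the noisy and noiseless gates therefore differ by at least $w/20-w^2/2\ge w/40$.

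Both gates are within $\eta$ of the target, so $w\le80\eta<1/20$. Hence $w=\sigma R/2$, and Eq. (17) follows. ∎

The same proof applies to the Heisenberg model, with $X$ replaced by $|S\rangle\langle S|$ and $R$ the range of $J$. It therefore covers composite pulses, optimized pulses and conditional rotations with frozen nuclei, whenever one waveform must serve all devices. The gate (14) escapes the limit because the nuclear spin gives the four computational states room to avoid the singlet, as Eq. (13) shows.

### F. Application to an Arsenic donor

For neutral As, $I=3/2$ and $A/2\pi=198$ MHz [15], that is, $A=0.82\ \mu$eV. We take $b_q=b=2A$, which corresponds to 14 mT. Then $\nu_1=A$, $\nu_2=(1+\sqrt2)A$ and $\zeta=\sqrt2A$. The levels and their singlet weights are listed in Table I.

Let $\lambda_0=\delta_0=10A$. Substituting Table I into Eq. (4) gives

$$
\pm m(\omega_j\pm0.15A)>0.13/A
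$$

for all seven levels. The smallest of these values is $0.134/A$, above the level $|{\downarrow}a'\rangle$. On the other hand, $|E-\delta|/\lambda^2<0.129/A$ within $0.15A$ of any level. Since $m$ is monotonic between its poles, no eigenvalue lies that close to a level. We may thus take $G=0.15A$ and $W=13A$.

We choose $\tau=15$ ns, $L=18\tau$ and $R=100$. For $\sigma=0$, Eq. (15) gives

$$
\eta\le23\,(6.1+7.2)\times10^{-4}<0.031,\qquad\eta^2<10^{-3}.
$$

One sequence of $13\ \mu$s therefore has fidelity above 99.9% for every input state, every offset within $\pm8\ \mu$eV, and every tunnel coupling from $8.2\ \mu$eV to $0.8$ meV. This corresponds to four decades of exchange for the complete gate, compared with two decades for the population transfer of Ref. [6]. Within the model, each further pair of decades costs $48\tau\ln10=1.7\ \mu$s.

These figures bound the coherent error of Eq. (1) and are not a prediction of a measured fidelity. The model omits phonon relaxation, Stark shifts of $K$, and excited orbital and valley states, which will limit $\lambda$ in a real device. It also requires control of $t_c$, which Ref. [1] did not demonstrate.

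The noise constants in Eqs. (16) and (17) establish the scaling with $R$ and are far from sharp. As an estimate only, at large $\lambda$ a relative drift $\xi$ between round trips displaces a ramp in time by $2\tau\xi$. This changes its phase by about $2\tau\xi|\omega_j-E_k|$, up to roughly $60\,\xi$ in this example. The coupling may be unknown, but it must be stable during the gate.

## III. Conclusions

The adiabatic crossing of a donor–dot charge transition can be made into a controlled-Z gate whose angle is fixed by the spectrum of the isolated donor. The sweep moves both qubits into the hyperfine levels of the atom along branches that remain bounded at any tunnel coupling. An exact solution gives an explicit error bound with no upper limit on the coupling. The duration and the noise sensitivity grow logarithmically with the spread of couplings, whereas the noise sensitivity of any gate confined to the two electrons grows at least linearly.

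**Table I.** Energies and singlet weights of the (1,1) states of an As donor and a dot at $b_q=b=2A$. The last column gives the image of each computational state under one sweep.

| $M$ | State | $\omega_j/A$ | $v_j^2$ | Image |
|---|---|---|---|---|
| $-3/2$ | ${\downarrow}a$ | $-9/4$ | $1/8$ | |
| $-3/2$ | ${\downarrow}1$ | $-1/4$ | $3/8$ | ${\downarrow}a$ |
| $-3/2$ | ${\uparrow}0$ | $3/4$ | $1/2$ | ${\downarrow}1$ |
| $-1/2$ | ${\downarrow}a'$ | $-5/4-\sqrt2$ | $(2-\sqrt2)/8$ | |
| $-1/2$ | ${\uparrow}a$ | $-1/4$ | $3/8$ | |
| $-1/2$ | ${\downarrow}2$ | $-5/4+\sqrt2$ | $(2+\sqrt2)/8$ | |
| $-1/2$ | ${\uparrow}1$ | $7/4$ | $1/8$ | ${\downarrow}2$ |
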